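# The domain of attraction of the coalescing Brownian flow for disturbance flows on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norris and Turner showed that a disturbance flow on the circle converges to the coalescing Brownian flow when the disturbance becomes small and localized. We find the exact condition for this convergence. To each disturbance $f$ we attach a number $\kappa(f)$, defined by linear inequalities involving a single step of the flow. The Prokhorov distance to the coalescing Brownian flow is bounded above and below by powers of $\kappa(f)$, so convergence holds if and only if $\kappa(f)\to0$. For localized disturbances we couple the whole flows, with an error of order the $1/21$ power of the size and localization parameters. We also show that the covariance function need not tend to zero, and that no condition on that function alone can characterize convergence.

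## 1. Introduction

This paper determines which disturbance flows on the circle are close to the coalescing Brownian flow. Our principal result, Theorem 5.2, replaces the sufficient condition of Norris and Turner [NT, Theorem 6.2] by one which is necessary and sufficient. It also bounds the distance to the limit from both sides, for every disturbance.

A disturbance flow is obtained by composing independent uniform rotations of one order-preserving map. The hypothesis in [NT] forces the covariance rate of two trajectories to be uniformly small once they are separated. However, the covariance rate may oscillate rapidly, and what then matters is where the gap between the trajectories spends its time. Our condition asks for a convex function of the gap, with total curvature one, whose drift is at least nearly one. The hypothesis of [NT] implies that the quadratic function will do.

The coalescing Brownian flow goes back to Arratia [A], and was developed by Tóth and Werner [TW] and, as the Brownian web, by Fontes, Isopi, Newman and Ravishankar [FINR]. Bell [B] extended [NT] to variable drift and diffusivity. Chen, Li, Procaccia and Zong [CLPZ] obtained convergence in the path-Hausdorff topology, under covariance localization and further assumptions. For Harris flows, Fomichov [F] allowed the covariance functions to have a pointwise limit supported on a null set. All these convergence conditions are sufficient conditions.

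Rates of convergence were studied by Dorogovtsev and Fomichov [DF] for Harris flows, by Khanin and Li for piecewise constant maps (see the account in [Z]), and by Zong [Z] for localized disturbance flows. Zong's coupling is at one fixed time, and its expected error has any exponent less than $1/32$. It assumes that single disturbances merge nearby trajectories at a high rate, which excludes homeomorphisms. On the circle, Theorem 5.3 removes this assumption, treats all time intervals simultaneously, and has exponent $1/21$.

Several of our tools are borrowed. The criterion is suggested by the role of the speed measure in limit theorems for one-dimensional diffusions [St], and the use of correctors is standard in homogenization. Proposition 2.1(b) is a second-order analogue of Siegmund duality [Si], proved by an area computation like that in [NT, Section 7]. The coupling uses Lindeberg's method with Gaussian smoothing, in the manner of Yurinskii [Y]. Following finitely many trajectories until they come close is also the strategy of [Z]. The random signs in Proposition 6.3 are a device of Salem and Zygmund [SZ].

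We do not determine the optimal exponents, and those given here are unlikely to be close to optimal. We work only on the circle and only in the weak flow topology.

Section 2 introduces the gap process and the number $\kappa(f)$. In Section 3 we show that trajectories decorrelate when $\kappa(f)$ is small, and in Section 4 we turn decorrelation into a coupling of flows. Section 5 contains the converse estimate and the main theorem. Section 6 gives explicit criteria and two examples. Two routine estimates and a list of notation are in the Appendix. Throughout, $C$ and $c$ are positive constants, absolute unless stated otherwise, which may change from line to line.

## 2. The disturbance flow and its gap process

We use the set-up of [NT]. An element $f=\{f^-,f^+\}$ of $\mathcal D$ consists of the left- and right-continuous versions of a nondecreasing function on $\mathbb R$ with $f(x+1)=f(x)+1$. We omit $\pm$ where it makes no difference. Put $\tilde f=f-\mathrm{id}$, and let $\mathcal D^*$ be the set of $f\ne\mathrm{id}$ with $\int_0^1\tilde f=0$. For $f\in\mathcal D^*$ define
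$$
\rho=\Big(\int_0^1\tilde f^2\Big)^{-1},\qquad r=2\|\tilde f\|_\infty,\qquad b(a)=\rho\int_0^1\tilde f(x+a)\tilde f(x)\,dx .
$$
We call $b$ the *covariance function*. Note that $|b|\le1$. By [NT, proofs of Propositions 2.1 and 7.1],
$$
\rho^{-1/2}\le r/2\le(3/\rho)^{1/3},\tag{2.1}
$$
and the generalized inverse $f^{-1}$ belongs to $\mathcal D^*$, with the same value of $\rho$.

Let $(\Theta_n:n\in\mathbb Z)$ be independent and uniform on $(0,1]$, and put $f_\theta(x)=f(x-\theta)+\theta$. For a bounded interval $I$, let $\Phi_I$ be the composition, in time order, of the maps $f_{\Theta_n}$ with $T_n\in I$. In the *Poisson disturbance flow*, the $T_n$ are the atoms of an independent Poisson process of rate $\rho$, with $T_0\le0<T_1$. In the *lattice disturbance flow*, $T_n=n/\rho$. The *trajectory* from $(s,x)$ is $t\mapsto\Phi_{(s,t]}(x)$.

Let $\lambda(f)$ be the least $\lambda$ such that $\rho\int_0^1|\tilde f(x+a)\tilde f(x)|\,dx\le\lambda$ for all $a\in[\lambda,1-\lambda]$. The theorem of Norris and Turner states that both flows converge to the coalescing Brownian flow as $\rho(f)\to\infty$ and $\lambda(f)\to0$. Let $\lambda_0(f)\le\lambda(f)$ be the least $\lambda$ such that $|b|\le\lambda$ on $[\lambda,1-\lambda]$.

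For $a\in[0,1]$, the *gap process* is $Y^a_t=\Phi_{(0,t]}(a)-\Phi_{(0,t]}(0)$. One disturbance changes a gap $a$ into $D_\theta(a)=f(\theta+a)-f(\theta)$, with $\theta$ uniform. We have
$$
0\le D_\theta(a)\le1,\qquad |D_\theta(a)-a|\le r,\qquad \int_0^1D_\theta(a)\,d\theta=a .
$$
Set
$$
Pu(a)=\int_0^1u(D_\theta(a))\,d\theta,\qquad Lu=\rho(Pu-u),\qquad P_t=e^{tL}.
$$
In the Poisson case, $Y$ is a martingale with semigroup $(P_t)$. For $a,y\in[0,1]$ define
$$
K(a,y)=K_f(a,y)=\rho\int_0^1\big\{(D_\theta(a)-y)^+-(a-y)^+\big\}\,d\theta .
$$
For a finite measure $\nu$ on $[0,1]$, put
$$
U_\nu(a)=\int(a-y)^+\nu(dy),\qquad K\nu(a)=\int K(a,y)\,\nu(dy).
$$
Then $LU_\nu=K\nu$. When $\nu$ is Lebesgue measure, $U_\nu$ is the function $q(a)=a^2/2$.

**Proposition 2.1.**

(a) *We have $0\le K(a,y)\le\rho a$, and $K(a,y)=0$ if $|a-y|\ge r$. Moreover $\int_0^1K(a,y)\,dy=Lq(a)=1-b(a)$.*

(b) *We have $K_f(a,y)=K_{f^{-1}}(y,a)$. For each probability measure $\nu$ on $[0,1]$, there is a probability measure $\nu'$ on $[0,1]$ with $PU_\nu=U_{\nu'}$.*

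*Proof.* The two bounds in (a) follow from Jensen's inequality and from $(D_\theta(a)-y)^+\le D_\theta(a)$. If $|a-y|\ge r$, then $(\cdot-y)^+$ is affine on the range of $D_\theta(a)$, so $K(a,y)=0$. Also
$$
Lq(a)=\frac\rho2\int_0^1\big(\tilde f(\theta+a)-\tilde f(\theta)\big)^2d\theta=1-b(a).
$$

For (b), put $D^*_z(y)=f^{-1}(z+y)-f^{-1}(z)$. The set $\{(\theta,z):f(\theta)<z<f(\theta+a)-y\}$ is invariant under translation by $(1,1)$. Up to a null set, it is also described by $f^{-1}(z+y)-a<\theta<f^{-1}(z)$. Computing its area modulo this translation in two ways gives
$$
\int_0^1(D_\theta(a)-y)^+d\theta=\int_0^1(a-D_z^*(y))^+dz .
$$
Since $D^*_z(y)$ has mean $y$, the first assertion follows. For the second, take $\nu'$ to be the law of $D^*_z(y)$ under $dz\,\nu(dy)$. ∎

Say that $\lambda\in(0,1]$ is *admissible* for $f$ if there is a probability measure $\nu$ on $[0,1]$ such that
$$
K\nu(a)\ge1-\lambda\qquad\text{for all }a\in[\lambda,1-\lambda].\tag{2.2}
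$$
Since $K\ge0$, it is enough to find such a measure of mass at most one. Any number in $(0,1]$ larger than an admissible one is admissible. Define
$$
\kappa(f)=\inf\{\lambda:\lambda\text{ is admissible for }f\}.
$$
Taking Lebesgue measure in (2.2) shows that
$$
\kappa(f)\le\lambda_0(f)\le\lambda(f).\tag{2.3}
$$
If $\lambda\le1/2$ is admissible, then taking $a=\lambda$ in (2.2) gives $\rho\lambda\ge1/2$. Hence, by (2.1),
$$
r\le4\lambda^{1/3}.\tag{2.4}
$$

For the Poisson flow, let $B_t(a)$ be the covariance of $\Phi_{(0,t]}(0)$ and $\Phi_{(0,t]}(a)$. Each of these variables has variance $t$, so $|B_t|\le t$.

**Proposition 2.2.** *We have $B_t=t-(P_tq-q)=\int_0^tP_sb\,ds$. The function $B_t$ is $1$-Lipschitz on $[0,1]$, and $\int_0^1B_t(a)\,da\ge0$.*

*Proof.* We have $P_tq(a)-q(a)=\frac12\operatorname{Var}Y_t^a=t-B_t(a)$ and $Lq=1-b$, which gives the identities. By Proposition 2.1(b), $P_tq=U_\nu$ for some probability measure $\nu$. Thus $P_tq$ and $q$ are both nondecreasing and $1$-Lipschitz, so their difference is $1$-Lipschitz. Finally, by rotation invariance,
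$$
\int_0^1B_t(a)\,da=\mathbb E\Big(\int_0^1\tilde\Phi_{(0,t]}(x)\,dx\Big)^2\ge0 .\qquad∎
$$

Given $\lambda$, write $J=[\lambda,1-\lambda]$ and $J^c=[0,1]\setminus J$. Let $p_t(a)$ be the probability, in the Poisson flow, that $Y^a$ visits $J^c$ by time $t$. Since $\operatorname{Var}Y_t^a\le4t$, Kolmogorov's inequality gives
$$
p_t(a)\le\frac{4t}{\operatorname{dist}(a,J^c)^2}\wedge1,\qquad\int_0^1p_t(a)\,da\le2\lambda+8\sqrt t .\tag{2.5}
$$

## 3. Decorrelation of trajectories

Condition (2.2) is one-sided, and it leaves $\nu$ free. We show that it nevertheless forces $\nu$ to be close to Lebesgue measure, and $B_t$ to be small in absolute value.

As motivation, suppose that the gap were a diffusion with generator $(1-b)\,d^2/da^2$. Its speed measure would be $da/(1-b)$. Since $\int b\ge0$, this has mass at least one, with equality only if $b=0$ almost everywhere. The next proof is a version of this argument which allows jumps.

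**Proposition 3.1.** *Let $\nu$ be a probability measure satisfying (2.2). Then, for every $1$-Lipschitz function $g$ on $[0,1]$,*
$$
\Big|\int g\,d\nu-\int_0^1g\,da\Big|\le C\lambda^{1/18}.
$$

*Proof.* We may assume that $\lambda$ is small and that $|g|\le1/2$. Put $\varepsilon=5\lambda^{1/3}$, so that $\lambda+r\le\varepsilon$ by (2.4), and put $\alpha=\varepsilon^{-2/3}$. Let $h$ be the unique maximizer in $H_0^1(0,1)$ of the strictly concave functional
$$
\mathcal E(w)=2\int_0^1w\,da-\int_0^1(w')^2da-\alpha\int w^2d\nu .
$$
Since $\mathcal E(|w|)\ge\mathcal E(w)$, we have $h\ge0$. The Euler–Lagrange equation is $(h+q)''=\alpha h\nu$, and it gives $\mathcal E(h)=\int h\,da$. The function $h+q$ is convex and $h'(0+)\ge0\ge h'(1-)$. So $0\le(h+q)'\le1$, and $h$ is $1$-Lipschitz.

The operator $L$ annihilates affine functions, so Proposition 2.1(a) gives
$$
L(h+q)(a)=\alpha\int K(a,y)h(y)\,\nu(dy)\ge\alpha\,(h(a)-r)^+K\nu(a)\ge\alpha\,(h(a)-\varepsilon).
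$$
The last step uses (2.2) when $a\in J$, and the bound $h(a)\le\lambda$ when $a\in J^c$. Thus
$$
1-b\ge\alpha h-Lh-\alpha\varepsilon\qquad\text{on }[0,1].
$$
Apply the positive operator $\int_0^\infty e^{-\alpha t}P_t\,dt$ to obtain
$$
\frac1\alpha-\alpha\int_0^\infty e^{-\alpha t}B_t\,dt\ge h-\varepsilon .
$$
Integrating over $[0,1]$ and using Proposition 2.2, we find that
$$
\alpha\,\mathcal E(w)\le\alpha\int_0^1h\,da\le1+\alpha\varepsilon\qquad\text{for all }w\in H^1_0(0,1).\tag{3.1}
$$

Take $s=\varepsilon^{1/6}$ and $w=v/\alpha$, where
$$
v(a)=\big(1\wedge\sqrt\alpha\,a\wedge\sqrt\alpha\,(1-a)\big)\sqrt{1+sg(a)} .
$$
Then
$$
2\int_0^1 v\,da\ge2+s\int_0^1 g\,da-Cs^2-\frac C{\sqrt\alpha},\qquad\frac1\alpha\int_0^1(v')^2da\le\frac C{\sqrt\alpha},\qquad\int v^2d\nu\le1+s\int g\,d\nu .
$$
Substituting in (3.1) gives
$$
s\Big(\int_0^1 g\,da-\int g\,d\nu\Big)\le\alpha\varepsilon+C\alpha^{-1/2}+Cs^2\le C\varepsilon^{1/3}.
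$$
Divide by $s$, and apply the same bound to $-g$. ∎

**Proposition 3.2.** *If $\lambda$ is admissible, then for all $t\in[0,1]$ and $a\in[0,1]$,*
$$
|B_t(a)|\le C\lambda^{1/54}+t\,p_t(a).
$$

*Proof.* Let $\nu$ satisfy (2.2). Choose $\gamma=C\lambda^{1/18}$ to exceed $\lambda$, $r$ and the bound in Proposition 3.1. We may assume that $\gamma\le1$ and $\lambda\le1/2$. Since $y\mapsto(a-y)^+$ is $1$-Lipschitz, $\|U_\nu-q\|_\infty\le\gamma$. By (2.2),
$$
b\le L(U_\nu-q)+\lambda+1_{J^c}.
$$
Apply $P_u$ and integrate over $u\in[0,t]$ to obtain
$$
B_t\le3\gamma+t\,p_t,\qquad t\le1.\tag{3.2}
$$

For the lower bound, put $s=\gamma^{2/3}$ and $g=\max(-B_s,0)/s$. Then $0\le g\le1$, and $g$ has Lipschitz constant at most $1/s$. Since $\int B_s\,da\ge0$, the estimates (3.2) and (2.5) give
$$
\int_0^1g\,da\le\frac1s\int_0^1B_s^+\,da\le\frac{3\gamma}s+2\lambda+8\sqrt s\le C\gamma^{1/3}.
$$
By Proposition 3.1, the measure $\nu'=2(g+r/s)\nu$ has mass at most $C\gamma^{1/3}$. Hence $0\le U_{\nu'}\le C\gamma^{1/3}$.

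If $K(a,y)>0$, then $|a-y|<r$, so $g(y)+r/s\ge g(a)$. Therefore $K\nu'\ge2gK\nu\ge g$ on $J$, and $g\le LU_{\nu'}+1_{J^c}$ everywhere. It follows that
$$
-\frac1s\int_0^tP_uB_s\,du\le\int_0^tP_ug\,du\le C\gamma^{1/3}+t\,p_t .
$$
On the other hand, by Proposition 2.2,
$$
\frac1s\int_0^tP_uB_s\,du=\frac1s\int_0^s(B_{t+u}-B_u)\,du .
$$
Because $|b|\le1$, this differs from $B_t$ by at most $s$. So $-B_t\le C\gamma^{1/3}+t\,p_t$. ∎

## 4. A coupling with the coalescing Brownian flow

We first recall what is needed from [NT, Sections 3 and 5]. The metric on $\mathcal D$ is characterized by
$$
d_{\mathcal D}(f,g)\le\varepsilon\iff f^-(x-\varepsilon)-\varepsilon\le g^-(x)\le g^+(x)\le f^+(x+\varepsilon)+\varepsilon\ \text{ for all }x.\tag{4.1}
$$
A *weak flow* is a family $(\phi_I)$ in $\mathcal D$, indexed by bounded intervals, such that
$$
\phi_{I_2}^-\circ\phi_{I_1}^-\le\phi_I^-\le\phi_I^+\le\phi_{I_2}^+\circ\phi_{I_1}^+
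$$
whenever $I$ is the disjoint union of an interval $I_1$ and a later interval $I_2$. The cadlag weak flows form a complete separable metric space $(D^\circ(\mathbb R,\mathcal D),d_D)$. We use two properties of $d_D$, both immediate from its definition.

- **(D1)** For $n\in\mathbb N$, we have $d_D(\phi,\psi)\le2^{1-n}+\sup_{I\subseteq[-n,n]}d_{\mathcal D}(\phi_I,\psi_I)$.
- **(D2)** If $d_D(\phi,\psi)<\varepsilon\le1/4$, there is an increasing homeomorphism $\Lambda$ of $\mathbb R$ such that $\|\Lambda-\mathrm{id}\|_\infty\le4\varepsilon$ and $d_{\mathcal D}(\phi_I,\psi_{\Lambda(I)})\le4\varepsilon$ for all $I\subseteq[0,1]$.

Both disturbance flows are random elements of this space. So is the coalescing Brownian flow $\Psi$, whose trajectories from any finite set of space–time points are standard Brownian motions, independent until they meet modulo one and moving together afterwards. For each of these flows, the left and right versions of the trajectory from a given point agree almost surely.

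Write $\Pi(f)$ for the Prokhorov distance between the laws of $\Phi$ and $\Psi$. Every statement about $\Pi(f)$ applies to both the Poisson and the lattice flow. The Prokhorov distance metrizes weak convergence.

For a trajectory $X$ of the Poisson flow started at time $0$, Bernstein's inequality gives
$$
\mathbb P\Big(\sup_{u\le t}|X_u-X_0|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2(t+rx)}\Big).\tag{4.2}
$$
The same holds for $\Psi$, with $r=0$. Define
$$
m_\phi(h,T)=\sup\{\|\tilde\phi_I\|_\infty:I\subseteq[-T,T],\ |I|\le h\}.
$$
The following two estimates are proved in the Appendix. First, *if $I,I'\subseteq[-T,T]$ and their corresponding endpoints differ by at most $h$, then for any weak flow $\phi$,*
$$
d_{\mathcal D}(\phi_I,\phi_{I'})\le2m_\phi(h,T).\tag{4.3}
$$
Second, *for the Poisson flow, and for $\Psi$ with $r=0$, whenever $h,\omega\le1\le T$,*
$$
\mathbb P\big(m_\Phi(h,T)>\omega\big)\le\frac{CT}{h\omega}\exp\Big(-\frac{c\,\omega^2}{h+r\omega}\Big).\tag{4.4}
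$$

**Proposition 4.1.** *Let $A\ge2$ and $\delta\in(0,1)$. Suppose that $r\le\delta$ and*
$$
|B_{\delta^2}(a)|\le A\delta^3\qquad\text{for }a\in[\sqrt\delta,1-\sqrt\delta].\tag{4.5}
$$
*Put $\omega=\delta^{1/21}$ and $\ell=\lceil\log(1/\delta)\rceil$. Then either disturbance flow can be coupled with $\Psi$ so that*
$$
\mathbb P\Big(\sup_{I\subseteq[-\ell,\ell]}d_{\mathcal D}(\Phi_I,\Psi_I)>10\omega\Big)\le C\omega ,
$$
*where $C$ depends only on $A$. In particular, $\Pi(f)\le C\omega$.*

*Proof.* The last assertion follows from the first and (D1). We may assume that $\delta$ is small, and until the final step $\Phi$ is the Poisson flow.

The flow $\Psi$ also satisfies (4.5). Indeed, its covariance at time $\delta^2$ is at most $\delta^2$ times the probability of a collision by that time, and this probability is at most $2\delta$ by Kolmogorov's inequality. Steps 1–3 therefore apply to $\Psi$ as well as to $\Phi$.

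Choose $\eta$ and $h$ such that $\eta^2$ is an integer multiple of $\delta^2$, $h$ is an integer multiple of $\eta^2$, and
$$
\tfrac12\omega^5\ell^{-4}\le\eta\le\omega^5\ell^{-4},\qquad\tfrac12\omega^2\ell^{-2}\le h\le\omega^2\ell^{-2}.
$$
Put $n=\lceil1/\omega\rceil$. Start trajectories $X^1,\dots,X^N$ from the points $(s,j/n)$ with $s\in h\mathbb Z\cap[-\ell-1,\ell+1]$ and $0\le j<n$. Then $N\le C\ell^3\omega^{-3}$. Let $t_0<\dots<t_M$ be the points of $\eta^2\mathbb Z\cap[-\ell-1,\ell+1]$. Call a probability *negligible* if it is at most $C\delta^{-C}e^{-c\ell^2}$. A negligible probability is $O(\omega)$.

*Step 1. A noisy record of the flow.* Let $\zeta_i^k$ be independent standard normal variables, independent of the flow. The labels *present* at time $t_i$ are those retained at time $t_{i-1}$, together with those starting at $t_i$. For each present label $k$, record
$$
O_i^k=X^k_{t_i}+\eta\zeta^k_i .
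$$
Examine the present labels in increasing order. *Discard* $k$ if
$$
|O_i^k-O_i^{p(k)}-z(k)|\le\eta\ell
$$
for some integer $z(k)$ and some label $p(k)$ already retained at this time, choosing the least such label. Otherwise *retain* $k$. All these decisions are functions of the record $O=(O_i^k)$. Outside an event of negligible probability, $|\zeta_i^k|\le\ell/8$ for all $i,k$.

*Step 2. The record nearly determines the trajectories.* Put $\hat X_i^k=O_i^k$ if $k$ is present at $t_i$, and $\hat X_i^k=\hat X_i^{p(k)}+z(k)$ if $k$ was discarded earlier. The recursion terminates, because $p(k)$ is discarded strictly later than $k$, if at all. Thus $\hat X$ is a function of $O$, and
$$
|\hat X_i^k-X^k_{t_i}|\le\eta\max|\zeta|+S_i,\qquad S_i=\sum_{j\text{ discarded by }t_i}\big|X^j_{t_i}-X^{p(j)}_{t_i}-z(j)\big| .
$$
Trajectories are martingales and do not cross modulo one. So each summand is a nonnegative martingale from the time its label is discarded. Its initial value is at most $\eta\ell+2\eta\max|\zeta|$, and $\mathbb E\max|\zeta|\le C\ell$. Hence $S$ is a submartingale with
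$$
\mathbb ES_M\le CN\eta\ell\le C\omega^2 .
$$
By Doob's inequality, with probability at least $1-C\omega$,
$$
|\hat X_i^k-X^k_{t_i}|\le2\omega\qquad\text{for all $k$ and all $t_i$ at which $X^k$ is defined.}\tag{4.6}
$$

*Step 3. The law of the record.* Let $Q$ be the law of the record when, between successive times $t_i$, the retained labels move as independent Brownian motions. We claim that the law of $O$ is within $C\omega$ of $Q$ in total variation.

Fix a measurable function $F$ of the record, with values in $[0,1]$. Let $E_i$ be its expectation when the labels follow the flow up to time $t_i$ and independent Brownian motions afterwards. We must bound $|E_M-E_0|$.

To compare $E_{i+1}$ with $E_i$, condition on everything up to and including the observations at $t_i$. Let $x\in\mathbb R^d$, with $d\le N$, be the true positions of the retained labels. Let $u(y)$ be the conditional expectation of $F$ when these labels arrive at $y$ at time $t_{i+1}$ and all later motion is independent Brownian motion. Then, with $Z$ a standard normal vector,
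$$
E_{i+1}-E_i=\mathbb E\big[u(\Phi_{(t_i,t_{i+1}]}(x))-u(x+\eta Z)\big].
$$
The later record depends on $y$ only through the observations at $t_{i+1}$ and the positions at $t_{i+2}$. Therefore
$$
u(y)=\mathbb E\,V(y+\eta Z',\,y+\eta Z'')
$$
for some measurable $V$ with values in $[0,1]$, where $Z',Z''$ are independent standard normal vectors. Differentiating the Gaussian density gives, with a constant independent of $d$,
$$
|\partial_v^{\,j}u|\le C\eta^{-j}|v|^j,\qquad v\in\mathbb R^d,\quad j=2,3.\tag{4.7}
$$
These bounds are preserved by convolution with a Gaussian law.

Divide $(t_i,t_{i+1}]$ into intervals of length $\delta^2$, and replace the increments of the flow by Gaussian increments, one at a time. Each replacement contributes a term
$$
\mathbb E\big[\bar u(y+\Delta)-\bar u(y+\delta Z)\big].\tag{4.8}
$$
Here $y$ is the current vector of positions, $\Delta$ is its next increment under the flow, and $\bar u$ takes values in $[0,1]$ and satisfies (4.7).

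The retained observations at $t_i$ are more than $\eta\ell$ apart modulo one. By (4.2), outside an event of negligible probability, each noise term has size at most $\eta\ell/8$ and each label moves by at most $\eta\ell/8$ during $(t_i,t_{i+1}]$. The coordinates of $y$ are then at least $\eta\ell/2\ge\sqrt\delta$ apart modulo one.

Given the past, with $y$ so separated, $\Delta$ has mean zero and covariance matrix $\delta^2\mathrm{Id}+\Gamma$. By (4.5), the entries of $\Gamma$ are bounded by $A\delta^3$, so its trace norm is at most $Ad^{3/2}\delta^3$. Each coordinate of $\Delta$ has fourth moment at most $3\delta^4+r^2\delta^2\le4\delta^4$, so the conditional mean of $|\Delta|^3$ is at most $Cd^{3/2}\delta^3$.

Taylor's theorem and (4.7) now bound the absolute value of (4.8) by $CN^{3/2}\delta^3\eta^{-3}$, plus a negligible term. There are at most $C\ell/\delta^2$ replacements in all. Up to a negligible term, therefore,
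$$
|E_M-E_0|\le C\ell N^{3/2}\delta\eta^{-3}\le C\ell^{18}\omega^{21-9/2-15}\le C\omega ,
$$
which proves the claim.

*Step 4. Coupling the flows.* By Step 3, the records of $\Phi$ and $\Psi$ can be coupled to be equal with probability at least $1-C\omega$. Extend this to a coupling of the flows, using regular conditional laws. By (4.6) and the degree one property, with probability at least $1-C\omega$,
$$
|\Phi_{(s,t]}(x)-\Psi_{(s,t]}(x)|\le4\omega
$$
for all $x\in n^{-1}\mathbb Z$ and all $s<t$ in $h\mathbb Z\cap[-\ell-1,\ell+1]$. Monotonicity and (4.1) then give $d_{\mathcal D}(\Phi_{(s,t]},\Psi_{(s,t]})\le4\omega$.

By (4.4), outside an event of negligible probability, $m_\Phi(h,\ell+1)$ and $m_\Psi(h,\ell+1)$ are at most $\omega$. So (4.3) gives $d_{\mathcal D}(\Phi_I,\Psi_I)\le8\omega$ for every $I\subseteq[-\ell,\ell]$.

*Step 5. The lattice flow.* Let $\Lambda$ be the piecewise linear map taking $j/\rho$ to the Poisson time $T_j$ for each $j$. Then $(\Phi_{\Lambda(I)})_I$ is a lattice flow. Since $1/\rho\le\delta^2$, Kolmogorov's inequality gives
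$$
\mathbb P\Big(\sup_{|t|\le\ell}|\Lambda(t)-t|>h\Big)\le\frac{C\ell}{\rho h^2}\le C\omega .
$$
Outside this event, (4.3) shows that the change of flow adds at most $2\omega$ to the error. ∎

## 5. The exact condition for convergence

It remains to produce a measure satisfying (2.2) when the flow is close to $\Psi$.

**Proposition 5.1.** *For all $f\in\mathcal D^*$, we have $\kappa(f)\le C\,\Pi(f)^{1/12}$.*

*Proof.* Fix $t\in(0,1]$, and let $N_t$ be the number of disturbances in $(0,t]$. For both flows, $\mathbb EN_t\le\rho t$. By Proposition 2.1(b), $P^iq=U_{\nu_i}$ for some probability measures $\nu_i$. The measure
$$
\nu=\frac1{\rho t}\sum_{i\ge0}\mathbb P(N_t>i)\,\nu_i
$$
has mass at most one, and
$$
K\nu(a)=\frac1t\sum_{i\ge0}\mathbb P(N_t>i)\,(P^{i+1}q-P^iq)(a)=\frac{\mathbb Eq(Y^a_t)-q(a)}t.\tag{5.1}
$$

We may assume that $\Pi(f)$ is small. Take a small $\varepsilon>\Pi(f)$. By Strassen's theorem [Str], there is a coupling with $\mathbb P(d_D(\Phi,\Psi)\ge\varepsilon)\le\varepsilon$. Use (D2), and apply (4.3) and (4.4) to $\Psi$ with $h=4\varepsilon$ and $\omega=\varepsilon^{1/3}$. This gives, with probability at least $1-C\varepsilon$,
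$$
d_{\mathcal D}(\Phi_{(0,t]},\Psi_{(0,t]})\le C\varepsilon^{1/3}.
$$

For $g\in\mathcal D$, put $H_a(g)=\int_0^1q(g(x+a)-g(x))\,dx$, which lies in $[0,1/2]$. By (4.1), $\int_0^1|g_1-g_2|\le4d_{\mathcal D}(g_1,g_2)$. So $H_a$ is $8$-Lipschitz on $\mathcal D$. By rotation invariance,
$$
\mathbb EH_a(\Phi_{(0,t]})=\mathbb Eq(Y_t^a),\qquad\mathbb EH_a(\Psi_{(0,t]})=q(a)+\mathbb E(t\wedge\tau_a),
$$
where $\tau_a$ is the exit time from $(0,1)$ of a Brownian motion of diffusivity $2$ started at $a$. For $a\in[\lambda,1-\lambda]$ we have $\mathbb P(\tau_a\le t)\le2t/\lambda^2$. So (5.1) gives
$$
K\nu(a)\ge1-\frac{2t}{\lambda^2}-\frac{C\varepsilon^{1/3}}t .
$$
Take $t=\lambda^3/4$ and $\lambda=C'\varepsilon^{1/12}$, with $C'$ a large enough absolute constant. The right side is then at least $1-\lambda$, so $\lambda$ is admissible. ∎

**Theorem 5.2.** *There is an absolute constant $C$ such that, for all $f\in\mathcal D^*$, and for both the Poisson and the lattice disturbance flow,*
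$$
C^{-1}\kappa(f)^{12}\le\Pi(f)\le C\,\kappa(f)^{1/3402}.
$$
*In particular, for any sequence $(f_n)$ in $\mathcal D^*$, the disturbance flows converge weakly on $D^\circ(\mathbb R,\mathcal D)$ to the coalescing Brownian flow if and only if $\kappa(f_n)\to0$.*

*Proof.* The lower bound is Proposition 5.1. For the upper bound, we may assume that $\kappa(f)$ is small. Let $\lambda$ be small and admissible, and put $\delta=\lambda^{1/162}$. Then $r\le\delta$ by (2.4). By (2.5), $p_{\delta^2}\le16\delta$ on $[\sqrt\delta,1-\sqrt\delta]$. So Proposition 3.2 gives (4.5), with $A$ an absolute constant. Proposition 4.1 yields $\Pi(f)\le C\delta^{1/21}=C\lambda^{1/3402}$. Now let $\lambda\downarrow\kappa(f)$. ∎

By (2.3), this contains the theorem of Norris and Turner, and their hypothesis $\rho\to\infty$ follows from $\lambda(f)\to0$. When the covariance function is localized, we can bypass Section 3 and obtain a better exponent.

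**Theorem 5.3.** *Let $f\in\mathcal D^*$ and put $\delta=\lambda_0(f)+r(f)$. Then $\Pi(f)\le C\delta^{1/21}$. Moreover, if $\delta<1$, the coupling of Proposition 4.1 exists, with an absolute constant.*

*Proof.* We may assume that $\delta\le1/4$. Take $J=[\delta,1-\delta]$, on which $|b|\le\delta$. By Proposition 2.2, $|B_t|\le t\delta+t\,p_t$. By (2.5), condition (4.5) holds with $A=17$. ∎

## 6. Time reversal, explicit criteria and examples

By [NT, Section 7], time reversal is an isometry of $D^\circ(\mathbb R,\mathcal D)$. It preserves the law of $\Psi$ and takes the flow with disturbance $f$ to the flow with disturbance $f^{-1}$. So $\Pi(f)=\Pi(f^{-1})$, and Theorem 5.2 shows that
$$
\kappa(f_n)\to0\iff\kappa(f_n^{-1})\to0.\tag{6.1}
$$

Any choice of $\nu$ gives an upper bound for $\kappa$. Lower bounds come from integrating (2.2): if $\lambda$ is admissible and $m$ is a finite measure on $[\lambda,1-\lambda]$, then
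$$
(1-\lambda)\,m([\lambda,1-\lambda])\le\sup_y\int K(a,y)\,m(da).\tag{6.2}
$$

Write $\sigma^-(y)$ and $\sigma^+(y)$ for the minimum and maximum of $1-b$ on $[y-r,y+r]$.

**Corollary 6.1.** *Let $(f_n)$ be a sequence in $\mathcal D^*$ with $r(f_n)\to0$. Consider the two conditions*
$$
\limsup_{n\to\infty}\int_\delta^{1-\delta}\frac{dy}{\sigma_n^\pm(y)}\le1\qquad\text{for all }\delta\in(0,1/4).
$$
*The condition with $\sigma^-$ is sufficient for convergence to the coalescing Brownian flow, and the condition with $\sigma^+$ is necessary. Hence, if $\sigma_n^+/\sigma_n^-\to1$ uniformly on compact subsets of $(0,1)$, convergence is equivalent to the same condition with $1-b_n$ in place of $\sigma_n^\pm$.*

*Proof.* For sufficiency, put $\nu(dy)=(1-2\delta)\,dy/\sigma_n^-(y)$ on $[\delta,1-\delta]$. For large $n$, this has mass at most one and $r\le\delta$. For $a\in[2\delta,1-2\delta]$, Proposition 2.1(a) gives
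$$
K\nu(a)\ge(1-2\delta)\int_0^1\frac{K(a,y)}{1-b_n(a)}\,dy=1-2\delta .
$$
Here $b_n(a)<1$, since otherwise $\nu$ would be infinite. So $2\delta$ is eventually admissible.

For necessity, let $\varepsilon>0$ and put $m(da)=da/(\sigma_n^+(a)+\varepsilon)$ on $[\delta,1-\delta]$. By Proposition 2.1, for all $y$,
$$
\int K_{f_n^{-1}}(a,y)\,m(da)=\int K_{f_n}(y,a)\,m(da)\le1 .
$$
By (6.1), each $\lambda\in(0,\delta)$ is eventually admissible for $f_n^{-1}$. Then (6.2) bounds the mass of $m$ by $1/(1-\lambda)$. Let $\varepsilon\to0$, then $n\to\infty$, then $\lambda\to0$. ∎

One might hope for a criterion involving only $b$ in all cases. The obvious candidate, that $b$ tends to zero in some sense, is not necessary even for convergence in measure.

**Proposition 6.2.** *There are disturbances $f_n$ whose flows converge to the coalescing Brownian flow, although $\liminf_n\int_0^1|b_n|\ge3/(4\pi^2)$.*

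*Proof.* Let $p$ be an odd prime and let $s_j$ be the Legendre symbol of $j$ modulo $p$. Recall that, summing over a period, $\sum_js_j=0$ and $\sum_js_js_{j+i}=-1$ for $i\not\equiv0$. Define $g\in\mathcal D^*$ by
$$
\tilde g\big((j+v)/p\big)=p^{-1}s_j\min(v,1-v),\qquad j\in\mathbb Z,\quad v\in[0,1).
$$
Then $\rho=12p^3/(p-1)$. On $[1/p,1-1/p]$, the covariance function of $g$ is a nonnegative combination of sums $\sum_js_js_{j+i}$ with $i\not\equiv0$, so it is nonpositive. Taking Lebesgue measure in (2.2) gives $\kappa(g)\le1/p$. By (6.1), the flows with disturbance $f=g^{-1}$ converge as $p\to\infty$.

On the other hand,
$$
\tilde f\big((j+v)/p\big)=p^{-1}\big\{s_j^2(\tfrac14-\tfrac v2)-\tfrac14s_j\big\},\qquad v\in(0,1).
$$
The $p$th Fourier coefficient of $\tilde f$ therefore has modulus $(p-1)/(4\pi p^2)$. So the $p$th Fourier coefficient of its covariance function is $3(p-1)/(4\pi^2p)$, and this is a lower bound for $\int_0^1|b|$. ∎

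In fact no condition on $\rho$ and $b$ can be both necessary and sufficient.

**Proposition 6.3.** *There are sequences $(f_n)$ and $(\check f_n)$ in $\mathcal D^*$, with the same values of $\rho$ and the same covariance functions, such that the flows of $\check f_n$ converge to the coalescing Brownian flow and the flows of $f_n$ do not. Moreover, neither $\lambda_0(\check f_n)$ nor $\lambda_0(\check f_n^{-1})$ tends to zero.*

*Proof.* Fix a smooth odd function $G\ne0$, supported in $(-1/2,1/2)$, with $|G'|\le1/2$. Put $k=n^6$, $v=n^{-7}$ and $w=n^{-5}$, and define
$$
g_1(x)=\sum_{j\in\mathbb Z}vG\Big(\frac{x-j/k}v\Big),\qquad g_2(x)=\sum_{j\in\mathbb Z}wG\Big(\frac{x-j}w\Big).
$$
Let $g=g_1+g_2$ and $f_n=\mathrm{id}+g\in\mathcal D^*$. Norms are taken over $[0,1]$, and limits are as $n\to\infty$.

Since $kv^3=w^3$, we have $\|g_1\|_2=\|g_2\|_2$. The support of $g_2$ lies in an arc of length $w$, which consists of $n$ periods of $g_1$. So, for all $a$,
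$$
\Big|\int_0^1g_1(x+a)g_2(x)\,dx\Big|\le\sqrt w\,\|g_2\|_2^2 .
$$
Hence $\rho\|g_2\|_2^2\to1/2$. Also, uniformly in $a\in[w,1-w]$,
$$
|b(a)|\le\tfrac12+o(1),\qquad b(a)=\begin{cases}\frac12+o(1)&\text{if }a\in k^{-1}\mathbb Z,\\ o(1)&\text{if }\operatorname{dist}(a,k^{-1}\mathbb Z)\ge v.\end{cases}\tag{6.3}
$$

*The flows of $f_n$ do not converge to $\Psi$.* Let $a\in k^{-1}\mathbb Z\cap[1/6,5/6]$. Then $D_\theta(a)-a=g_2(\theta+a)-g_2(\theta)$. The two terms have disjoint supports, so the law of this variable does not depend on $a$. If $\xi$ has this law, then $K(a,y)=H(y-a)$, where
$$
H(z)=\rho\,\mathbb E\big[(\xi-z)^+-(-z)^+\big].
$$
The function $H$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Moreover,
$$
\int_{\mathbb R}H=\rho\|g_2\|_2^2\to\tfrac12,\qquad H(0)=\rho\|g_2\|_1\le C/w .
$$
Let $m$ put mass $1/k$ at each of these points $a$. Then
$$
\sup_y\int K(a,y)\,m(da)\le\int_{\mathbb R} H+\frac{H(0)}k\to\frac12 .
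$$
The mass of $m$ tends to $2/3$, and $\frac56\cdot\frac23>\frac12$. So (6.2) shows that $\kappa(f_n)\ge1/6$ for large $n$.

*Construction of $\check f_n$.* Obtain $\check g$ from $g$ by multiplying the Fourier coefficients at $\pm j$ by a random sign, independently for each $j\ge1$. We have $\|g^{(i)}\|_2\le Cn^{7i-15/2}$ for $i=0,1,2$. By Khintchine's inequality, there is a choice of signs for which
$$
\|\check g^{(i)}\|_{28}\le Cn^{7i-15/2},\qquad i=0,1,2 .
$$
A smooth periodic function $u$ of mean zero satisfies $\|u\|_\infty^{28}\le28\|u\|_{28}^{27}\|u'\|_{28}$. Hence
$$
\|\check g\|_\infty\le Cn^{-29/4},\qquad\|\check g'\|_\infty\le Cn^{-1/4}.
$$
For large $n$, therefore, $\check f_n=\mathrm{id}+\check g$ belongs to $\mathcal D^*$ and $r(\check f_n)\le v$. It has the same $\rho$ and $b$ as $f_n$, since these depend only on the moduli of the Fourier coefficients.

*The flows of $\check f_n$ converge to $\Psi$.* By (6.3), on $[2w,1-2w]$ the function $\sigma^-$ of $\check f_n$ is at least $\frac12-o(1)$. It is at least $1-o(1)$ there outside a set of measure at most $4kv=4/n$. So Corollary 6.1 applies.

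Finally, $\lambda_0(\check f_n)\not\to0$ by (6.3). The function $g^*=\check f_n^{-1}-\mathrm{id}$ satisfies $g^*(y)=-\check g(y+g^*(y))$, so $\|g^*+\check g\|_2\le\|\check g'\|_\infty\|g^*\|_2$. Thus the covariance function of $\check f_n^{-1}$ is uniformly within $o(1)$ of $b$, and $\lambda_0(\check f_n^{-1})\not\to0$ too. ∎

## Appendix

### A.1. The modulus of continuity of a weak flow

*Proof of (4.3).* Write $m=m_\phi(h,T)$. If $I$ and $I'$ are disjoint, both have length at most $h$, and both maps are within $m$ of the identity. Otherwise, $I'$ is obtained from $I$ by adding or removing an interval of length at most $h$ at each end. By the weak flow property and (4.1), each of these two changes moves the map by at most $m$. ∎

*Proof of (4.4).* Choose at most $CT/h$ intervals $(s,s+2h]$ such that every $I\subseteq[-T,T]$ with $|I|\le h$ lies in one of them. At each such time $s$, start trajectories from the points of $n^{-1}\mathbb Z$, where $n=\lceil4/\omega\rceil$. By (4.2) and periodicity, outside an event whose probability is bounded as in (4.4), each of these trajectories stays within $\omega/4$ of its starting point for time $2h$.

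Let $I\subseteq(s,s+2h]$, and let $I_0$ be the part of $(s,s+2h]$ which precedes $I$. Given $x$, choose $y\in n^{-1}\mathbb Z$ with $x+\omega/4<y\le x+\omega/2$. Both $\Phi^-_{I_0}(y)$ and $\Phi^-_{I_0\cup I}(y)$ are values or left limits of the trajectory from $(s,y)$. So $\Phi_{I_0}^-(y)>x$, and
$$
\Phi_I^+(x)\le\Phi_I^-\big(\Phi_{I_0}^-(y)\big)\le\Phi^-_{I_0\cup I}(y)\le x+\omega .
$$
The bound $\Phi_I^-(x)\ge x-\omega$ follows in the same way. ∎

### A.2. List of notation

| Symbol | Meaning |
|---|---|
| $\Phi$, $\Psi$ | The disturbance flow and the coalescing Brownian flow |
| $\Pi(f)$ | The Prokhorov distance between their laws |
| $\rho$, $r$, $b$ | The rate of disturbances, twice the largest displacement, and the covariance function |
| $\lambda(f)$, $\lambda_0(f)$ | The localization parameter of [NT] and its analogue for $b$ |
| $Y$, $P$, $L$ | The gap process, its one-step transition operator and its generator |
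| $K$, $U_\nu$, $q$ | The kernel with $LU_\nu=K\nu$, the convex function associated with $\nu$, and $a^2/2$ |
| $\kappa(f)$ | The infimum of the admissible $\lambda$ in (2.2) |
| $B_t$, $p_t$ | The covariance of two trajectories, and the probability that the gap leaves $J$ |
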